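# Link homology at every root of unity from the Cautis differential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qi and Sussan used the Cautis differential of rank $N=kp+2$ to categorify the Jones polynomial at a $2p$th root of unity, for $p$ an odd prime. We remove both restrictions. For every $N\ge1$ and every root of unity $\zeta\neq\pm1$, we construct a finite-dimensional hopfological link invariant that categorifies the $\mathfrak{sl}_N$ polynomial at $\zeta$. We determine its dependence on large $N$. It recovers the Qi–Sussan invariants for $k\ge1$, and it repairs their construction for $k=0$, which can depend on the braid. We also prove Marino's conjecture on the rank of the symmetric $\mathfrak{gl}_N$ homology of a knot.

## 1. Introduction

Let $P_N$ be the $\mathfrak{sl}_N$ polynomial, defined by
$$q^NP_N(L_+)-q^{-N}P_N(L_-)=(q-q^{-1})P_N(L_0),\qquad P_N(\text{unknot})=\frac{q^N-q^{-N}}{q-q^{-1}}.$$

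### Known results

Cautis [C] defined, for each $N$, a differential on the Hochschild homology of Soergel bimodules. Over $\mathbb Q$ it gives the *symmetric $\mathfrak{gl}_N$ homology*, also constructed in [QRS, RW]. Khovanov and Rozansky [KR] let the positive Witt algebra act on triply graded homology.

Qi and Sussan [QS1, QS2] combined these constructions within Khovanov's hopfological algebra [Kh1]. For an odd prime $p$ and $N=kp+2$, they attach a $p$-complex $p\mathrm H(\beta,N)$ to a braid $\beta$. The main theorem of [QS2] states that this is a finite-dimensional framed link invariant, which for even $k$ categorifies the Jones polynomial at a $2p$th root of unity. The congruence on $N$ is what makes the Cautis differential commute with $x^2\partial_x$.

Qi, Robert, Sussan and Wagner later treated colored links for $N=2$ [QRSW1, QRSW3]. They also treated all $N$ using the different, exterior, Khovanov–Rozansky homology [QRSW2]. All of these categorifications are at $2p$th roots of unity with $p$ prime. Guérin and Roz [GR] constructed Witt algebra actions on the exterior homology.

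### New results

Fix any integer $\ell\ge2$ and a prime $p\mid\ell$, possibly $p=2$. Write $\ell=p^rm$ with $p\nmid m$. Over a field $\Bbbk$ of characteristic $p$, let $U$ be the graded Hopf algebra dual to $\Bbbk[t]/(t^{p^r})$, where $t$ is primitive of degree $-2m$. It has a basis of divided powers $\partial^{(j)}$, $0\le j<p^r$, with $\deg\partial^{(j)}=2mj$.

The stable category $\mathrm{st}(U)$ of finite-dimensional graded $U$-modules has Grothendieck ring
$$K_0=\mathbb Z[q^{\pm1}]/(1+q^{2m}+\dots+q^{2\ell-2m}).$$
This ring maps onto $\mathbb Z[\zeta]$, by $q\mapsto\zeta$, whenever $\zeta^2$ has order $\ell$. For $\ell=p$, the category $\mathrm{st}(U)$ is the homotopy category of finite-dimensional $p$-complexes used in [QS2].

**Theorem A.** For all $N\ge1$ and $\ell\ge2$, the modified Cautis complex $C_N(L)$ of Section 4 defines an invariant $\mathcal H_{N,\ell}(L)\in\mathrm{st}(U)$ of oriented, unframed links. Its class in $K_0$ is $P_N(L)$. Each cohomology group $H^j(C_N(L))$ also defines an invariant in $\mathrm{st}(U)$, and the alternating sum of their classes is $P_N(L)$.

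**Theorem B.** For fixed $N$ and $\ell$ there are link invariants $\mathcal A^j(L)\in\mathrm{st}(U)$, almost all zero, such that
$$\mathcal H_{N+k\ell,\ell}(L)\cong\bigoplus_{j\in\mathbb Z}q^{jk\ell}\mathcal A^j(L)\qquad\text{for all }k\ge1.$$
For fixed $\ell$, the invariants $\mathcal H_{N,\ell}$ with $N\ge 1$ are pairwise non-isomorphic.

Taking $N=2+k\ell$ with $k$ even gives infinitely many categorifications of the Jones polynomial at each root of unity other than $\pm1$.

**Theorem C.** Let $\ell=p$ be odd.

1. For $k\ge1$, $p\mathrm H(\beta,kp+2)\cong\mathcal H_{kp+2,p}(\widehat\beta)$. Thus all these Qi–Sussan invariants are regradings of a single invariant.
2. For $k=0$, the same isomorphism holds if $\widehat\beta$ is a knot and $p$ does not divide the number of strands.
3. For $p\ge11$, there are braids $\beta,\beta'$ closing to the same framed Hopf link with $p\mathrm H(\beta,2)\not\cong p\mathrm H(\beta',2)$.

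So the invariance statement of [QS1, QS2] needs a correction when $k=0$, and $\mathcal H_{2,p}$ supplies it. Marino [M] had observed by computer that a related foam construction is not invariant over $\mathbb F_3$.

**Theorem D.** For a knot $K$ and any field,
$$H^*(C_N(K))\cong\overline{\mathrm{HHH}}(K)\otimes\Bbbk[x]/(x^N).$$
Here $\overline{\mathrm{HHH}}$ is reduced triply graded homology, with its gradings collapsed to two as in Section 4. Over $\mathbb Q$ the left side is the symmetric $\mathfrak{gl}_N$ homology of $K$, which therefore has rank $N\cdot\dim\overline{\mathrm{HHH}}(K)$.

For knots, this proves [M, Conjecture 1.2], which is the case $N=1$, and the extension to all $N$ proposed there.

There are two main ideas. First, we change the action of coordinate changes on Hochschild homology so that $dx$ transforms like $x^N$ (Proposition 3.3). Second, we show that each summand of the Cautis differential can be moved along its link component (Proposition 4.1).

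The second idea is modeled on the dot-sliding homotopies of [Ra, GH]. The twisted Rouquier complexes are a group version of those in [KR]; compare the Steenrod operations of [Ki]. We treat only uncolored links and do not discuss cobordisms.

## 2. Equivariant Rouquier complexes

In Sections 2–4 and 7, $\Bbbk$ is any field. Let $R=R_n=\Bbbk[x_1,\dots,x_n]$ with $\deg x_i=2$, and put $\alpha_i=x_i-x_{i+1}$. On a bimodule, $x_i$ denotes the left action and $y_i$ the right action. Complexes are cohomological, and the Koszul sign rule applies throughout.

### 2.1 Coordinate changes

For a commutative $\Bbbk$-algebra $A$, let $G(A)$ be the group of $A$-algebra automorphisms $g$ of $A[x]$ of the form
$$g(x)=x+a_1x^2+\dots+a_sx^{s+1},\qquad a_i\in A\text{ nilpotent}.$$
A *$G$-module* is a graded vector space $V$ with an $A$-linear action of $G(A)$ on $A\otimes V$, natural in $A$. We require $g$ to have degree $0$ when $A$ is graded and $\deg a_i=-2i$. These modules form an abelian category. We usually omit $A$ from the notation.

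The group $G$ acts on $R$ by the same substitution in every variable, so we can speak of equivariant modules and bimodules. The units
$$\nu_i(g)=\frac{g(x_i)}{x_i},\qquad\omega_i(g)=g'(x_i),\qquad\delta_{ij}(g)=\frac{g(x_i)-g(x_j)}{x_i-x_j}$$
satisfy the cocycle identity $u(g_1g_2)=u(g_1)\,g_1(u(g_2))$. For a cocycle $u$, let $M\langle u\rangle$ be $M$ with the action $v\mapsto u(g)g(v)$. Note that $\delta_{ij}\equiv\omega_i$ modulo $x_i-x_j$.

### 2.2 Crossings

Let $B_i=R\otimes_{R^{s_i}}R$. In this ring put $a=x_i-y_i$ and $b=x_i-y_{i+1}$. Then $ab=0$, and
$$B_i/(a)\cong R,\qquad B_i/(b)\cong R_{s_i},\qquad bB_i\cong q^2R,\qquad aB_i\cong q^2R_{s_i}.$$
Here $R_\pi$ is $R$ with $y_j=x_{\pi(j)}$. It follows that $g(a)=\delta_{i,i+1}(g)\,a$ and $g(b)=\delta_{i,i+1}(g)\,b$.

Let $\mathrm{br}:B_i\to R$ be multiplication and let $\mathrm{rb}(1)=b$. We obtain equivariant complexes
$$T_i=[B_i\xrightarrow{\mathrm{br}}R],\qquad T_i^{-1}=[R\xrightarrow{\mathrm{rb}}q^{-2}B_i\langle\delta_{i,i+1}^{-1}\rangle],$$
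with $R$ in cohomological degree $0$. For a braid word $\beta$, let $T_\beta$ be the corresponding tensor product over $R$.

We use the following standard non-equivariant facts, which hold over every field for this polynomial ring [Ro, Kr, EW]. The complexes $T_i^{\pm1}$ are mutually inverse and satisfy the braid relations up to homotopy. Moreover,
$$\begin{gathered}B_iB_i\cong B_i\oplus q^2B_i,\qquad B_iB_j\cong B_jB_i\quad(|i-j|>1),\\ B_iB_{i+1}B_i\oplus q^2B_{i+1}\cong B_{i+1}B_iB_{i+1}\oplus q^2B_i.\end{gathered}\tag{1}$$
Call a bimodule *admissible* if it is a direct sum of shifts of products $B_{i_1}\cdots B_{i_k}$.

**Lemma 2.1.** Let $X,Y$ be bounded complexes of finitely generated equivariant admissible bimodules, both homotopy equivalent to $T_\beta$ when $G$ is forgotten. Suppose $H^*X\cong H^*Y$ as graded equivariant bimodules. Then there are a bounded complex $P$ of $G$-modules and equivariant chain maps
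$$X\leftarrow P\otimes_\Bbbk X\to Y$$
that are homotopy equivalences when $G$ is forgotten.

*Proof.* Choose a homotopy equivalence $f:X\to Y$. Since $X$ is invertible, the complex of $G$-modules $\mathrm{Hom}^\bullet(X,Y)$, taken in all internal degrees, has cohomology $R\cdot[f]$ in degree $0$.

Both $H^*X$ and $H^*Y$ are shifts of the same $R_\pi$. Hence the equivariant map
$$R\cdot[f]\to\mathrm{Hom}(H^*X,H^*Y)$$
is an isomorphism. By hypothesis, the one-dimensional degree-zero part of the target is invariant. So $[f]$ is invariant.

Let $P\subset\mathrm{Hom}^\bullet(X,Y)$ consist of all terms of negative cohomological degree, together with $\Bbbk f+(\text{boundaries})$ in degree $0$. The map $P\to\Bbbk$ is equivariant, and $1\mapsto f$ is a non-equivariant homotopy inverse. This map and evaluation give the two required maps. ∎

The cohomology of $T_i^{\pm1}$ is a shift of $R_{s_i}\langle\delta_{i,i+1}^{\pm1}\rangle$. By the Künneth formula, $H^*T_\beta$ is a shift of $R_\pi\langle\prod_{j<k}\delta_{jk}^{n_{jk}}\rangle$. Here $n_{jk}$ is the signed number of crossings between the strands with left ends $j$ and $k$. These numbers depend only on the braid. Thus, up to the equivalences of Lemma 2.1, **we may apply braid relations and slide twists by $\nu$ and $\omega$ along strands.**

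## 3. A new action on Hochschild homology

Let $\Lambda=\Lambda(\theta_1,\dots,\theta_n)$ and $\iota_i=\partial/\partial\theta_i$. Hochschild homology $\mathrm{HH}(M)$ is the homology of
$$\mathrm{Kos}(M)=\Lambda\otimes M,\qquad d_0=\sum_i(x_i-y_i)\iota_i.$$
The operators $\iota_i$ and $x_i=y_i$ act naturally on it. We write $h$ for the degree in the $\theta_i$.

Put $\jmath=\iota_i-\iota_{i+1}$. An element of $\mathrm{Kos}(B_i\otimes_RM)$ is uniquely $v+av'$, meaning $1\otimes v+a\otimes v'$, with $v,v'\in\mathrm{Kos}(M)$. In $B_i$ we have $x_{i+1}-y_{i+1}=-a$ and $a^2=-a(y_i-y_{i+1})$. Therefore
$$d_0(v+av')=d_0v+a\,(\jmath v+d_0v'-\alpha_i\jmath v').\tag{2}$$

**Lemma 3.1.** Let $M$ be an $R_n$-bimodule and $V=\mathrm{HH}(M)$. Write $z=x_{n+1}$, $\theta=\theta_{n+1}$ and $\alpha=x_n-z$. Then $\mathrm{br}$ embeds $\mathrm{HH}(B_n\otimes M[z])$ in $\mathrm{HH}(M[z])=V[z]\oplus\theta V[z]$, with image
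$$W=(1+\theta\iota_n)V[z]\oplus\alpha\theta V[z].$$

*Proof.* By (2), the kernel of $\mathrm{br}$ on Koszul complexes is $\mathrm{Kos}(M[z])$ with differential $d_0-\alpha\iota_n+\alpha\iota_{n+1}$, and the connecting map is induced by $\jmath$.

Multiplication by $\alpha$ is injective on $M[z]$, with cokernel $M$. So setting $\theta=0$ and $z=x_n$ is a quasi-isomorphism from this kernel to $\mathrm{Kos}(M)$. The connecting map becomes
$$v_0+\theta v_1\longmapsto(\iota_nv_0-v_1)|_{z=x_n}.$$
It is surjective with kernel $W$. ∎

**The trace map.** Let $M,M'$ be admissible. Consider the Koszul complex on $M\otimes_\Bbbk M'$ with generators
$$\theta_i\mapsto x_i^M-y_i^{M'},\qquad\theta_i'\mapsto x_i^{M'}-y_i^M.$$
The bimodules are flat on each side. Hence killing the $\theta_i'$ and their images gives a quasi-isomorphism to $\mathrm{Kos}(M\otimes_RM')$. Killing the $\theta_i$ and their images gives one to $\mathrm{Kos}(M'\otimes_RM)$. This defines a natural $R^{S_n}$-linear isomorphism
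$$\tau:\mathrm{HH}(M\otimes_RM')\to\mathrm{HH}(M'\otimes_RM).$$

The next lemma goes back to Rasmussen [Ra]. We include a proof valid over any field.

**Lemma 3.2.** If $M$ is admissible, then $\mathrm{HH}(M)$ is free over $R$.

*Proof.* Assume $M=B_{i_1}\cdots B_{i_k}$, and induct on $n$ and then on $k$. The case $n=1$ is clear.

By the Auslander–Buchsbaum formula, a finitely generated graded $R$-module is free over $R$ exactly when it is free over $R^{S_n}$. So $\tau$ lets us rotate the word. By (1) and induction we may also apply braid moves, and we are done if two adjacent letters agree.

This settles non-reduced words. Braid moves turn a reduced word into one containing $s_{n-1}$ at most once. After rotation, $M$ is $M'[x_n]$ or $B_{n-1}\otimes M'[x_n]$ with $M'$ admissible over $R_{n-1}$. Now apply induction and Lemma 3.1. ∎

**Localization.** Let $\Delta=\prod_{i\ne j}(x_i-x_j)$. For admissible $M$ we have $M[\Delta^{-1}]=\bigoplus_{\pi\in S_n}M_\pi$, where $y_i=x_{\pi(i)}$ on $M_\pi$. A $G$-action on $M$ extends to the localization and preserves each summand. The complex $\mathrm{Kos}(M_\pi)$ is acyclic for $\pi\ne1$, so Lemma 3.2 gives an inclusion
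$$\mathrm{HH}(M)\subset\mathrm{HH}(M)[\Delta^{-1}]=\Lambda\otimes M_1.$$
Identities between operators can therefore be checked after localization.

For $v\in M_\pi$ and $v'\in M'_{\pi^{-1}}$, the element $\prod_s(\theta_{\pi(i_s)}+\theta'_{i_s})\,v\otimes v'$ is a cycle in the localized complex defining $\tau$. Hence
$$\tau(\theta_{\pi(i_1)}\cdots\theta_{\pi(i_h)}\,v\otimes v')=\theta_{i_1}\cdots\theta_{i_h}\,v'\otimes v.\tag{3}$$

We need one more family of operators. For an indeterminate $\xi$, the following expression acts by zero on an admissible bimodule:
$$\prod_j(\xi-y_j)-\prod_j(\xi-x_j)=\sum_i(x_i-y_i)\prod_{j<i}(\xi-y_j)\prod_{j>i}(\xi-x_j).$$
So multiplication by $\sum_i\theta_i\prod_{j<i}(\xi-y_j)\prod_{j>i}(\xi-x_j)$ anticommutes with $d_0$. On $\Lambda\otimes M_1$ it is multiplication by
$$\epsilon(\xi)=\sum_i\theta_i\prod_{j\ne i}(\xi-x_j).\tag{4}$$
Thus the coefficients of $\epsilon(\xi)$ preserve $\mathrm{HH}(M)$.

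Now fix $N\ge1$ and put $e_i=x_i^N\iota_i$.

**Proposition 3.3.** Let $M$ be equivariant and admissible. The action of $G$ on $\Lambda\otimes M_1$ given by
$$g\cdot(\theta_Iv)=\prod_{i\in I}\nu_i(g)^N\;\theta_I\,g(v)\tag{5}$$
preserves $\mathrm{HH}(M)$. It is natural in $M$, and it commutes with $\tau$ and with every $e_i$.

*Proof.* The second assertion follows directly from (3) and (5). For the first, note that
$$\theta_Iv\longmapsto\prod_{i\in I}\frac{g(x_i)-g(y_i)}{x_i-y_i}\;\theta_I\,g(v)$$
is a chain map on $\mathrm{Kos}(M)$. On $\Lambda\otimes M_1$ it is (5) with $\omega_i$ in place of $\nu_i^N$. It therefore suffices to show that, for every unit $u\in A[x]$, the operator
$$\Phi_u(\theta_Iv)=\prod_{i\in I}u(x_i)\,\theta_Iv$$
preserves $A\otimes\mathrm{HH}(M)$.

Let $\Pi_j=\theta_j\iota_j$. By (4), the operator $\epsilon(x_j)\iota_j=\prod_{i\ne j}(x_j-x_i)\,\Pi_j$ preserves $\mathrm{HH}(M)$.

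Let $\mathfrak p\subset R$ be a prime of height one. It contains $x_k-x_l$ for at most one pair $\{k,l\}$. Take $k$ in this pair if it exists, and arbitrary otherwise. For $j\ne k$, all factors $x_j-x_i$ with $i\neq j,k$ are units at $\mathfrak p$. So $(x_j-x_k)\Pi_j$ preserves $\mathrm{HH}(M)_{\mathfrak p}$. In Hochschild degree $h$,
$$\Phi_u=u(x_k)^h\prod_{j\ne k}\Bigl(1+\frac{u(x_j)-u(x_k)}{u(x_k)}\,\Pi_j\Bigr).$$
Since $x_j-x_k$ divides $u(x_j)-u(x_k)$, the operator $\Phi_u$ preserves $A\otimes\mathrm{HH}(M)_{\mathfrak p}$. A free $R$-module is the intersection of its localizations at height-one primes, so Lemma 3.2 finishes the proof. ∎

From now on, $G$ acts on Hochschild homology by (5).

## 4. The link invariant

Give each $\theta_i$ cohomological degree $-1$ and $q$-degree $2N$. For a bounded complex $(X,d)$ of equivariant admissible bimodules and $c\in\Bbbk^n$, define
$$C(X;c)=\Bigl(\mathrm{HH}(X),\ D=d+\sum_ic_ie_i\Bigr),$$
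with $\mathrm{HH}$ applied termwise. This is a complex of equivariant $R$-modules. Cautis's differential corresponds to $c=(1,\dots,1)$. Bimodule maps commute with the $e_i$, so $C(-;c)$ preserves homotopies.

### 4.1 Moving the differential

Let $X=X_1\otimes\cdots\otimes X_k$, where each factor is some $T_i^{\pm1}$ or $R\langle u\rangle$. A *mark* $E=(l,j)$ is the point of the closed braid in position $j$ just to the left of $X_l$.

Use $\tau$ to rotate $X_l$ to the front, and transport $e_j$ back. This gives an equivariant operator $e_E$ on $\mathrm{HH}(X)$ that anticommutes with $d$.

The localization of $\mathrm{HH}(X)$ is the sum of the complexes $\Lambda\otimes(X_1)_{\pi_1}\otimes\cdots\otimes(X_k)_{\pi_k}$ with $\pi_1\cdots\pi_k=1$. By (3), on such a summand
$$e_{(l,j)}=e_{\pi_1\cdots\pi_{l-1}(j)}.\tag{6}$$
Hence the $e_E$ anticommute, square to zero, and are compatible with all rotations.

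**Proposition 4.1.** Up to isomorphism of complexes of $G$-modules, $(\mathrm{HH}(X),\,D=d+\sum_Ec_Ee_E)$ depends on the scalars $c_E$ only through their sums over the link components.

*Proof.* It suffices to move an arbitrary weight $\lambda$ between consecutive marks $E,E'$ on a strand. After rotation, the factor between them is $X_1$. If the strand does not pass through a crossing there, then $e_E=e_{E'}$.

So let $X_1=T_i^{\pm1}$, $E=(1,i)$ and $E'=(2,i+1)$. The other strand of the crossing differs only by a sign in what follows. Let $\mathrm{pr}$ be the projection onto the localized summands with $\pi_1=1$. By (6),
$$e_E-e_{E'}=\mathrm{pr}\,(e_i-e_{i+1}).$$

The differential of the two-term complex $(X_1)_1$ is an equivariant isomorphism. Let $\kappa$ be its inverse, extended by zero on $(X_1)_{s_i}$. It induces an odd equivariant operator on $\mathrm{HH}(X)[\Delta^{-1}]$. This operator anticommutes with the operators at all marks, and $d\kappa+\kappa d=\mathrm{pr}$.

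Put $\eta=\kappa(e_i-e_{i+1})$, which has bidegree zero. Then
$$D\eta-\eta D=e_E-e_{E'},\qquad\eta^2=0,\qquad\eta\,(e_E-e_{E'})=0.$$
Consequently $1+\lambda\eta$ has inverse $1-\lambda\eta$, and
$$D(1+\lambda\eta)=(1+\lambda\eta)\bigl(D+\lambda(e_E-e_{E'})\bigr).$$

It remains to show that $\eta$ preserves $\mathrm{HH}(X)$. Write
$$\eta=x_i^N\kappa\jmath+\frac{x_i^N-x_{i+1}^N}{\alpha_i}\,(\alpha_i\kappa)\,\iota_{i+1}.$$
The operator $\alpha_i\kappa$ is induced by $\mathrm{rb}$ for $T_i$, and by $\mathrm{br}$ for $T_i^{-1}$. So only $\kappa\jmath$ needs checking. Let $M$ be a term of $X_2\otimes\cdots\otimes X_k$.

*Case $X_1=T_i$.* Let $v\in\mathrm{Kos}(M)$ be a cycle. By (2), $1\otimes\jmath v$ is a cycle of $\mathrm{Kos}(B_i\otimes M)$, and $\mathrm{br}$ sends it to $\jmath v$. In the quotient by $b$ we have $d_0(1\otimes v)=-1\otimes\alpha_i\jmath v$. So the localized class of $1\otimes\jmath v$ has zero $s_i$-component. Thus $\kappa\jmath[v]=\pm[1\otimes\jmath v]$, which lies in $\mathrm{HH}(B_i\otimes M)$.

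*Case $X_1=T_i^{-1}$.* Let $v+av'$ be a cycle. By (2), $\jmath v=\alpha_i\jmath v'-d_0v'$. Applying $\jmath$ shows that $\jmath v'$ is a cycle. Hence $[\jmath v]=\alpha_i[\jmath v']$. Thus $\kappa\jmath[v+av']=\pm[\jmath v']$, which lies in $\mathrm{HH}(M)$. ∎

### 4.2 Invariance

Let $\beta$ have $n$ strands and writhe $w$. For a component $J$ of its closure, let $n_J$ be its number of strands and $w_J$ its self-writhe. Its *weight* is $c_J=\sum_{i\in J}c_i$. The numbers
$$\gamma_J^\pm=\tfrac12(n_J-1\pm w_J)$$
are integers, since an $n_J$-cycle has sign $(-1)^{n_J-1}$. Choose a position $i_J$ on each component and set
$$C_N(\beta;c)=q^{-(N-1)n-(N+1)w}\;C\Bigl(T_\beta\Bigl\langle\prod_J\nu_{i_J}^{-N\gamma_J^+}\omega_{i_J}^{\gamma_J^-}\Bigr\rangle;c\Bigr)[-w].\tag{7}$$

**Theorem 4.2.** In the derived category of $G$-modules, the isomorphism class of $C_N(\beta;c)$ is independent of the $i_J$, and depends on $c$ only through the weights $c_J$. With these weights fixed, it is unchanged by braid relations, conjugation and stabilization.

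*Proof.* Lemma 2.1 gives the braid relations and lets us slide twists along strands. Left and right twists in the same position give the same action (5). So twists may be moved around a whole component. Proposition 4.1 does the same for weights. For conjugation, apply $\tau$ and then move the weights and twists back to the left end.

Now consider $\sigma_n^{\pm1}\beta$. We may assume that $c_{n+1}=0$ and that all $i_J\le n$. The maps below are $R_n$-linear, so the twists in (7) can be added afterwards. Use Lemma 3.1 termwise, with $V=C(T_\beta;c)$. Since $c_{n+1}=0$, both $V[z]$ and $\theta V[z]$ are equivariant subcomplexes of $C(T_\beta[z];c)$.

*Positive stabilization.* The complex $C(T_n\otimes T_\beta[z];c)$ is the cone of the inclusion $W\subset V[z]\oplus\theta V[z]$. It is therefore quasi-isomorphic to
$$(V[z]\oplus\theta V[z])/W\cong\theta V[z]/\alpha\theta V[z]\cong q^{2N}V\langle\nu_n^N\rangle[1].$$
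In (7), the numbers $n$, $w$ and $\gamma_J^+$ each increase by one, where $J$ is the stabilized component. This cancels the shifts and the twist.

*Negative stabilization.* The map $\alpha^{-1}\mathrm{br}$ identifies the Hochschild homology of $q^{-2}B_n\langle\delta_{n,n+1}^{-1}\rangle\otimes T_\beta[z]$ equivariantly with $\alpha^{-1}W$. Since $\mathrm{br}\circ\mathrm{rb}=\alpha$, the map $\mathrm{rb}$ becomes the inclusion $V[z]\oplus\theta V[z]\subset\alpha^{-1}W$. Setting $\theta=0$ identifies its cokernel with $\alpha^{-1}V[z]/V[z]$. Hence
$$C(T_n^{-1}\otimes T_\beta[z];c)\simeq q^{-2}V\langle\omega_n^{-1}\rangle[-1].$$
In (7), $n$ and $\gamma_J^-$ increase by one and $w$ decreases by one. Again the shifts and the twist cancel. ∎

**Definition.** Let $C_N(L)=C_N(\beta;c)$, where $L=\widehat\beta$ and every component has weight $1$. By Markov's theorem it is a link invariant.

The Euler characteristic of $C_N(\beta;c)$, formed from Hilbert series, is independent of $c$ and equals $P_N(L)$. Indeed, $[T_i]=1-[B_i]$ and $[T_i^{-1}]=1-q^{-2}[B_i]$. Together with the shifts in (7), these give the skein relation. For the unknot,
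$$C_N(\text{unknot})\simeq q^{1-N}\Bbbk[x]/(x^N).\tag{8}$$

**Lemma 4.3.** Suppose that $X$ has finitely generated terms and that no nonempty subsum of $c_1,\dots,c_n$ is zero. Then $C(X;c)$ has finite-dimensional cohomology.

*Proof.* By (4),
$$D\epsilon(\xi)+\epsilon(\xi)D=\sum_ic_ix_i^N\prod_{j\ne i}(\xi-x_j).$$
The coefficients of this polynomial therefore annihilate the cohomology, which is a finitely generated $R$-module. At a geometric point of its support, the rational function $\sum_ic_ix_i^N/(\xi-x_i)$ vanishes identically. If some coordinate had a value $\lambda\ne0$, the residue at $\lambda$ would be $\lambda^N\sum_{x_i=\lambda}c_i\ne0$. So the support is contained in the origin. ∎

## 5. Roots of unity

Return to $\operatorname{char}\Bbbk=p$ and $\ell=p^rm$. For nilpotent $t$, put
$$g_t(x)=x(1-mtx^m)^{-1/m}.$$
The coefficients of this series lie in $\mathbb Z_{(p)}$. The identity $g_tg_{t'}=g_{t+t'}$ holds over $\mathbb Q$, since $g_t(x^{-m})=x^{-m}-mt$, and hence it holds over $\Bbbk$. Expanding $g_t=\sum_jt^j\partial^{(j)}$ over $A=\Bbbk[t]/(t^{p^r})$ makes every $G$-module a graded $U$-module.

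The algebra $U$ is local and self-injective, and the tensor product of a free $U$-module with any module is free. We use Rickard's triangulated functor $\rho$, from the bounded derived category of all graded $U$-modules to their stable category [Ri, KV]. It is the identity on modules and kills bounded complexes of free modules. It is used in the same way, for $\ell=p$, in [QRSW3]. Define
$$\mathcal H_{N,\ell}(L)=\rho\,C_N(L).$$

Since $g_t(x^m)=x^m/(1-mtx^m)$, the element $x^\ell$ is $U$-invariant, and
$$\partial^{(j)}x^{m+k\ell}=m^jx^{m(j+1)+k\ell}\qquad(0\le j<p^r).$$
So $\Bbbk[x^m]$ is the direct sum of $\Bbbk$ and a free $U$-module. The same therefore holds for $S=\Bbbk[x_1^m,\dots,x_n^m]$.

**Lemma 5.1.** Let $(Y,d)$ be a bounded complex of $U$-equivariant graded $R$-modules. Let $f_1,\dots,f_n$ be $R$-linear, $U$-linear operators of cohomological degree $1$ and $q$-degree $-2\ell$. Suppose they square to zero and anticommute with each other and with $d$. Then
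$$\rho\Bigl(Y,\ d+\sum_ix_i^\ell f_i\Bigr)\cong\rho(Y,d).$$

*Proof.* Consider the complex
$$Z=\Bigl(S\otimes_\Bbbk Y,\ 1\otimes d+\sum_ix_i^\ell\otimes f_i\Bigr).$$
Multiplication maps $Z$ onto the first complex, and the augmentation $S\to\Bbbk$ maps it onto the second. In each cohomological degree, both maps are split over $U$ by $v\mapsto1\otimes v$. So both kernels have terms isomorphic to the free modules $(S/\Bbbk)\otimes Y^j$. ∎

**Lemma 5.2.** A finitely generated $U$-equivariant graded $R$-module $M$ is the direct sum of a finite-dimensional $U$-module and a free one.

*Proof.* The Koszul complex of $x_1^\ell,\dots,x_n^\ell$ on $M$ has finite-dimensional cohomology. So its image under $\rho$ is isomorphic to an object of $\mathrm{st}(U)$. By Lemma 5.1, $M$ is a direct summand of that image in the stable category.

The element $\sigma=\partial^{(p^r-1)}$ spans the socle of $U$. Choose homogeneous elements of $M$ whose images under $\sigma$ form a basis of $\sigma M$. They generate a free, hence injective, submodule. A complement $M_0$ satisfies $\sigma M_0=0$.

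By the first paragraph, $\mathrm{id}_{M_0}=\phi+\psi$, where $\phi$ has finite rank and $\psi$ factors through a free module. Since $\sigma M_0=0$, any map from $M_0$ to a free module lands in its radical. Hence $\psi(M_0)\subset\operatorname{rad}M_0$, and $\psi$ is nilpotent. So $\phi$ is invertible, and $M_0$ is finite-dimensional. ∎

**Proof of Theorem A.** Invariance follows from Theorem 4.2. By Lemma 5.2, all terms and cohomology groups of $C=C_N(\beta;c)$ lie in $\mathrm{st}(U)$ up to isomorphism. Hence so does $\rho C$, and
$$[\rho C]=\sum_j(-1)^j[C^j]=\sum_j(-1)^j[H^j(C)]\quad\text{in }K_0.$$
The middle expression is independent of $c$ and is unchanged by extending $\Bbbk$. So we may take the $c_i$ algebraically independent. By Lemma 4.3 the cohomology is then finite-dimensional. The right side is then the image of the ordinary graded Euler characteristic, which is $P_N(L)$. ∎

**Proof of Theorem B.** Suppose first that $N\ge\ell$. The operators $f_i=c_ix_i^{N-\ell}\iota_i$ are $U$-linear, because $e_i$ is $U$-linear and $x_i^\ell$ is an invariant nonzerodivisor. Lemma 5.1 gives
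$$\rho\,C_N(\beta;c)\cong\rho\,C_N(\beta;0)\qquad\text{for all }c\text{ and all }N\ge\ell.\tag{9}$$

For any $N$, the complex $C_N(\beta;0)$ splits by Hochschild degree $h$. Let $\mathcal A^j$ be the image under $\rho$ of the summand with $2h-n-w=j$. When $c=0$, all maps in the proof of Theorem 4.2 preserve $j$. So $\mathcal A^j$ is a link invariant, and it lies in $\mathrm{st}(U)$ by Lemma 5.2.

Replacing $N$ by $N+k\ell$ does not change the $U$-action, because $\nu_i(g_t)^\ell=1$. By (7), it shifts the $j$th summand by $q^{jk\ell}$. Together with (9), this proves the formula.

Finally, in (8) the element $1$ spans a non-free direct summand in the lowest degree $1-N$. So the invariant of the unknot determines $N$. ∎

**Remark.** The algebra $U$ is free over its subalgebra generated by $\partial^{(p^{r-1})}$, an element whose $p$th power is zero. Restriction therefore turns $\mathcal H_{N,\ell}(L)$ into a finite-dimensional $p$-complex, well defined up to homotopy, with differential of degree $2\ell/p$. If $\ell$ is a prime power, the Grothendieck ring of such complexes is $\mathbb Z[q^{\pm1}]$ modulo the $\ell$th cyclotomic polynomial in $q^2$.

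## 6. Comparison with the Qi–Sussan construction

Let $\ell=p$ be odd and $N=kp+2$. Then $U=\Bbbk[\partial]/(\partial^p)$ with $\partial x_i=x_i^2$. On $g_t$ we have $\nu_i^N=\nu_i^2=\omega_i$. Thus (5) is the usual action on Hochschild homology, which is the one used in [QS2]. The twist in (7) becomes $\prod_J\nu_{i_J}^{-2w_J}$, which is their framing correction. The shifts in (7) also agree with theirs.

View $C_N(\beta;c)$ as the total complex of a multicomplex, with one direction for each crossing and one for the Cautis differential. By [QS2, §4], $p\mathrm H(\beta,N)$ is the stable class of the following module, for $c=(2,\dots,2)$. In every direction, repeat each term of odd degree $p-1$ times, joined by identity maps. Then add all the differentials to $\partial$, shifting $q$-degrees to make the sum homogeneous. Call this operation $F$.

We claim that $F(Y)\cong\rho(\operatorname{Tot}Y)$ stably, for every bounded multicomplex $Y$ of $U$-modules. The functor $F$ is exact, and the two sides agree on a module in multidegree $0$. Both sides vanish stably in the following two cases.

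- All terms of $Y$ are free. Then $F(Y)$ has a finite filtration with free quotients.
- In one direction, $Y$ has the form $Z\xrightarrow{=}Z$. Then $F(Y)$ is a shift of $U\otimes F(Z)$.

Suppose the lowest slice $Z$ of $Y$ in some direction has negative degree. Embed $Z$ in a shift of $U\otimes Z$, form the pushout, and delete this free slice. These two steps have kernels and cokernels of the kinds above, so they change neither side. They raise the lowest degree. Dually, we can lower a highest slice of positive degree. Repeating in all directions reduces $Y$ to multidegree $0$, which proves the claim.

Multiplying Hochschild degree $h$ by $\lambda^h$ shows that $c$ may be rescaled by any $\lambda\ne0$. Hence
$$p\mathrm H(\beta,N)\cong\rho\,C_N(\beta;(1,\dots,1)).\tag{10}$$
On the right, **the weight of a component $J$ is $n_J$ modulo $p$**, and stabilization changes this weight.

**Proof of Theorem C.** Part 1 follows from (9) and (10). Part 2 follows from (10) and Theorem 4.2 by rescaling the single nonzero weight.

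For part 3, let $\beta=\sigma_1^2$. Obtain $\beta'$ by performing $(p-1)/2$ positive and $(p-1)/2$ negative stabilizations on each component, conjugating as necessary. Both braids have all self-writhes zero. They therefore give the same framed link, and neither has a framing correction in [QS2]. Each component of $\beta'$ has $p$ strands. By (10) and Theorem 4.2,
$$p\mathrm H(\beta,2)\cong\rho\,C_2(\sigma_1^2;(1,1)),\qquad p\mathrm H(\beta',2)\cong\rho\,C_2(\sigma_1^2;(0,0)).$$

We compare the sizes of the non-free Jordan blocks of $\partial$, ignoring $q$-shifts. An even cohomological shift preserves these sizes. An odd shift replaces a size $s$ by $p-s$.

The standard simplification of $T_1^2$ is
$$[\,q^2B_1\langle\delta_{12}\rangle\xrightarrow{a}B_1\xrightarrow{\mathrm{br}}R\,],$$
and Lemma 2.1 makes it equivariant; see also [QS2, §5.1]. The element $a$ acts by zero on Hochschild homology, so
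$$C(T_1^2;c)\simeq C(T_1;c)\oplus C(B_1\langle\delta_{12}\rangle;c)[2].$$
By Proposition 4.1 and the positive stabilization calculation, the first summand is quasi-isomorphic to
$$\Bbbk[x]\langle\nu^4\rangle\xrightarrow{(c_1+c_2)x^2}\Bbbk[x]\langle\nu^2\rangle$$
in degrees $-2,-1$. The remaining shift $[-w]$ in (7) is even.

*The case $c=(1,1)$.* The first summand has cohomology $(\Bbbk[x]/x^2)\langle\nu^2\rangle$. This is a block of size $2$ in odd degree, so it contributes one block of size $p-2$.

By Lemma 3.1, $\mathrm{HH}(B_1)$ is the exterior algebra over $R$ on $\theta_1+\theta_2$ and $\alpha_1\theta_2$. So the second summand is the Koszul complex of the regular sequence $x_1^2+x_2^2,\ \alpha_1x_2^2$. Its cohomology has dimension $6$ and lies in one even degree. Thus every non-free block has size $p-2$ or size at most $6$.

*The case $c=(0,0)$.* Now $\Bbbk[x]\langle\nu^4\rangle$ is a direct summand in even degree. On it, $\partial x^j=(j+4)x^{j+1}$. So $1,x,\dots,x^{p-4}$ span a direct summand that is a block of size $p-3$.

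For $p\ge11$ we have $6<p-3<p-2$, so the two objects are not isomorphic. ∎

## 7. Knots

**Proof of Theorem D.** Forget the $G$-action, and take $c=(1,0,\dots,0)$.

A term $M$ of $T_\beta$ is a sum of shifts of rings $B_{i_1}\cdots B_{i_k}$. Each such ring is generated by one variable for every mark. Its relations have the forms
$$x_j-y_j,\qquad x_i+x_{i+1}-y_i-y_{i+1},\qquad(x_i-y_i)(x_i-y_{i+1}).$$
They involve only differences of variables. Hence $M=\Bbbk[x_1]\otimes M^0$, where $M^0$ is the sum of the subrings generated by differences. The maps $\mathrm{br}$, $\mathrm{rb}$ and $x_j-y_j$ all respect this decomposition.

Put $\vartheta=\theta_1+\dots+\theta_n$, which satisfies $d_0\vartheta=0$. Then
$$\mathrm{Kos}(M)=\Bbbk[x_1]\otimes\Lambda(\vartheta)\otimes\bigl(\Lambda(\theta_2,\dots,\theta_n)\otimes M^0\bigr),$$
and both $d_0$ and $d$ act only on the last factor. Taking $d_0$-homology gives
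$$(\mathrm{HH}(T_\beta),d)=\Bbbk[x_1]\otimes\Lambda(\vartheta)\otimes\overline C$$
for a complex $\overline C$. Triply graded homology is the reduced homology tensored with a polynomial algebra and an exterior algebra, each on one generator [Ra]. So $H^*(\overline C)\cong\overline{\mathrm{HHH}}(K)$, up to the overall normalization.

In this decomposition $e_1=x_1^N\,\partial/\partial\vartheta$. Therefore
$$C(T_\beta;c)\cong\bigl[\vartheta\,\Bbbk[x_1]\xrightarrow{\vartheta\mapsto x_1^N}\Bbbk[x_1]\bigr]\otimes\overline C.$$
The Künneth formula proves the first assertion.

Over $\mathbb Q$, the non-equivariant symmetric $\mathfrak{gl}_N$ homology is obtained from $\mathrm{HH}(T_\beta)$ by taking homology first for $\sum_ie_i$ and then for $d$. This is Cautis's definition [C], and Robert and Wagner [RW] identify it with their foam construction.

For each term $M$, the complex $(\mathrm{HH}(M),\sum_ie_i)$ consists of free $R_n$-modules and has length $n$. Its homology is finite-dimensional by Lemma 4.3. By the Peskine–Szpiro acyclicity lemma, such a complex is exact outside Hochschild degree $0$. So the iterated homology equals the cohomology of $C(T_\beta;(1,\dots,1))$.

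In this complex the knot has weight $n\ne0$. Proposition 4.1 and rescaling identify it with $C_N(K)$, up to the shifts in (7). ∎
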